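\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Int}{\operatorname{int}}

\begin{document}

\title{Homoclinic bands, ends and minimal flows on surfaces of infinite genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every connected surface of infinite genus, orientable or not, carries a real-analytic flow all of whose trajectories are dense. This proves a conjecture of Esp\'in Buend\'ia, Peralta-Salas and Soler L\'opez and completes the list of surfaces that admit minimal flows. The flow can be chosen ergodic with respect to a finite invariant area, and its time-$t$ map is a minimal diffeomorphism for every $t\neq0$.
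\end{abstract}

\maketitle

\section{Introduction and preliminaries}

This paper deals with flows $\varphi:S\times\R\longrightarrow S$ on surfaces which are \emph{minimal}, meaning that every trajectory is dense. Deciding which spaces support minimal dynamics is one of the oldest problems of topological dynamics (see \cite{Got}, and \cite{LCY} for the related question of Ulam about homeomorphisms). The torus is the only closed surface with a minimal flow. Non-compact surfaces leave more room, since one half of a trajectory may tend to an end as long as the other half is dense.

The orientable case was solved in 1998 by B\'eni\`ere \cite{Ben}: a non-compact orientable surface has a minimal flow exactly when its genus, finite or infinite, is positive. The non-orientable case was taken up by Esp\'in Buend\'ia, Peralta-Salas and Soler L\'opez \cite{EPS}. They proved that a non-compact non-orientable surface of finite genus has a minimal flow exactly when its genus is at least $4$. They also constructed an example of infinite genus, and conjectured that \emph{every} non-orientable surface of infinite genus has a minimal flow. These surfaces form uncountably many topological types, and to our knowledge the conjecture has remained open.

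The difficulty comes from the cross caps. They force the return maps of the flow to reverse some intervals, and a reversed interval tends to create a one-sided closed trajectory, which no small perturbation removes. In fact, although minimal interval exchanges with flips exist \cite{Gut}, almost all exchanges with flips have periodic orbits \cite{Nog}. For the conjecture one has to insert flips infinitely often, near an arbitrary closed set of ends and nowhere else.

Our purpose is to prove the conjecture. We obtain somewhat more: every surface of infinite genus carries a minimal flow which is real-analytic, preserves a finite area and is ergodic, and all of whose time-$t$ maps with $t\neq0$ are minimal (Theorem~\ref{main}).

To detect genus we use an idea of Barge \cite{Bar}. He groups the boundary components of an isolating block according to the complementary region that they face. A region from which the block is reached in $k$ different ways, as happens in the presence of homoclinic trajectories, contributes $k-1$ independent classes to the first cohomology of the phase space \cite[Theorem~3.7]{Bar}. On a closed orientable surface this bounds the homoclinic behaviour by the genus, and the bound is attained by attaching pieces along a prescribed grouping of boundary circles \cite[Theorem~3.13]{Bar}. Our construction involves a similar grouping. At each stage we have a compact surface whose boundary circles are grouped according to the ends that they will face, and we attach bands that return the outgoing trajectories to the surface within the same group. These returns are paid for with genus in a region that we control, and near a non-planar end the supply of genus is unlimited.

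The bands are chosen by cutting and stacking. This technique was used to produce flows on open surfaces by Arnoux, Ornstein and Weiss \cite{AOW}; see also \cite{GHL} for suspensions of infinite interval exchanges. What we add is a way of stacking that respects the grouping, tolerates flips and leaves no trajectory cut off at both ends. No stage of the construction has a closed trajectory.

We collect here the conventions and the standard results that will be needed.

\textbf{Surfaces and their ends.} A \emph{surface} is a connected, second countable $2$-manifold. It has no boundary, except when we speak of compact surfaces or of subsurfaces. Given an exhaustion of $S$ by compact subsurfaces, an \emph{end} is a nested sequence of unbounded components of their complements. The ends form a compact, metrizable, totally disconnected space $E$. An end is \emph{planar} (resp.\ \emph{orientable}) if one of these components embeds in the plane (resp.\ is orientable). The non-planar ends and the non-orientable ends form closed sets $E_g\supset E_n$, and $S$ has \emph{infinite genus} if $E_g\neq\emptyset$.

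There are four \emph{orientability classes}. The surface may be orientable, or it may have $E_n\neq\emptyset$. Otherwise it is \emph{odd} or \emph{even}, according to the parity of the number of cross caps of its large compact subsurfaces. By the theorem of Ker\'ekj\'art\'o and Richards \cite{Ric}, two surfaces of infinite genus in the same orientability class are homeomorphic if their triples $(E,E_g,E_n)$ are homeomorphic.

If $F\subset S$ is closed and totally disconnected, $S\setminus F$ has the same genus and orientability class as $S$. Its space of ends is $E\cup F$, with the topology of the end compactification of $S$. The points of $F$ are planar ends and the points of $E$ keep their type.

\textbf{Analytic structures.} Every surface has a real-analytic structure, and homeomorphic analytic surfaces are analytically diffeomorphic. A continuous function on an analytic surface can be uniformly approximated by analytic ones. See \cite{Gra,Hir}.

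\textbf{Partial maps.} We write $\T=\R/\Z$ and denote Lebesgue measure by $|\cdot|$. If $T$ is an injective map defined on part of $\T$, an \emph{orbit} is a maximal sequence of points with $x_{i+1}=T(x_i)$. Periodic orbits are regarded as infinite. Thus a finite orbit has a first point, which is not in the range of $T$, and a last point, which is not in its domain.

\textbf{Two combinatorial facts.} A finite connected directed graph in which every vertex has equal in-degree and out-degree has an Eulerian circuit, which can be started at any vertex. By a theorem of Mycielski \cite[Theorem~19.1]{Kec}, if $X$ is a non-empty Polish space without isolated points and an equivalence relation is meagre in $X\times X$, then $X$ contains a Cantor set of pairwise inequivalent points.

The rest of the paper runs as follows. Section~\ref{sec:2} introduces band systems, the surfaces that they define and the grouping of their boundary circles. Section~\ref{sec:3} contains the inductive step (Proposition~\ref{step}), which lengthens all the trajectories at once. In section~\ref{sec:4} we iterate this step, identify the resulting surface and prove Theorem~\ref{main}. The list of all surfaces with a minimal flow is given in Corollary~\ref{list}.

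\section{Band systems and their boundary circles}\label{sec:2}

\begin{definition}
A \emph{band} is an isometry $b:I\to J$, $b(x)=\pm x+c$, between proper non-degenerate closed arcs of $\T$ with rational endpoints. A \emph{band system} $\B$ is a non-empty, finite or countable family of bands whose domains are pairwise disjoint and whose ranges are pairwise disjoint. Its map $T$ is defined on the union of the \emph{open} arcs $\Int I$ and agrees with $b$ on each of them. By an orbit of $\B$ we mean an orbit of $T$.
\end{definition}

Suppose that $\B$ is finite. For each band, attach a rectangle $I\times[1,2]$ to the annulus $\T\times[0,1]$ along $I\times\{1\}$, and identify $(x,2)$ with $(b(x),0)$. The result is a compact surface $W(\B)$, whose interior we denote by $S(\B)$. If $\B\subset\B'$, then $S(\B)$ is open in $S(\B')$. For an infinite system we let $S(\B)$ be the union of the surfaces of its finite subsystems.

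The changes of coordinates in $S(\B)$ have the form $(x,y)\mapsto(\pm x+c,y+c')$. Hence $S(\B)$ is an analytic surface of area at most $2$, and $\xi=\partial/\partial y$ is an analytic vector field which preserves area. It need not be complete. Its trajectories meet $\T\times\{1/2\}$ in the orbits of $T$, and a trajectory is dense if and only if the corresponding orbit is dense in $\T$.

For the rest of this section $\B$ is finite. The components of the complement in $\T$ of the closed domains are the \emph{exit arcs}, and those of the complement of the closed ranges are the \emph{entrance arcs}. We view them in $\T\times\{1\}$ and $\T\times\{0\}$ respectively. Along each circle of $\partial W(\B)$, exit and entrance arcs alternate, separated by vertical sides of rectangles. In particular, every circle contains arcs of both kinds.

We always equip the boundary circles with orientations. These orient a collar of $\partial W(\B)$, as well as the exit and entrance arcs. Consider a new band with $I$ inside an exit arc and $J$ inside an entrance arc.
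\begin{itemize}
\item The band is \emph{coherent} if it reverses the orientations of the arcs. This means that the orientation of the collar extends over the new rectangle. We then give the new boundary circles the induced orientations, so what remains of each arc keeps its orientation. The number of circles changes by $\pm1$.
\item The band is \emph{twisted} if it is not coherent and $I$, $J$ lie on the same circle. Then the collar and the new rectangle together contain a M\"obius band. The circle is replaced by a single new one, which we orient arbitrarily.
\end{itemize}
Each band lowers the Euler characteristic by one. A non-orientable compact surface with $m$ boundary circles has $2-\chi-m$ cross caps. Therefore coherent bands preserve the parity of $2-\chi-m$ and twisted bands change it.

We now group the circles. A \emph{labelling} of $\B$ by a finite set $\Q$ is a surjection from the set of boundary circles onto $\Q$. The exit and entrance arcs receive the label of their circle. If we add a band between two arcs with the same label, every new circle is made of pieces with a common label, and it inherits that label.

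A finite orbit is \emph{regular} if its first point lies in an entrance arc and its last point lies in an exit arc. It is \emph{homoclinic} if, in addition, these two arcs have the same label. A finite orbit which is not regular contains an endpoint of a domain or of a range, so there are only finitely many such orbits. If $(x_0,\dots,x_m)$ is regular and $|t|$ is small, the orbit of $x_0+t$ has the form $(x_0+t,x_1\pm t,\dots,x_m\pm t)$, and it starts and ends in the same arcs. We say that it is \emph{parallel} to the given one.

\begin{definition}
A labelled finite band system is \emph{admissible} if it satisfies the following conditions.
\begin{enumerate}
\item[(A1)] Every orbit is finite, and has its first point in an entrance arc or its last point in an exit arc.
\item[(A2)] For each label, the exit arcs and the entrance arcs with that label have the same total length.
\item[(A3)] The graph whose vertices are the labels, and in which each regular orbit joins the labels of its first and last points, is connected.
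\end{enumerate}
\end{definition}

An orbit that ends at an endpoint of a domain can never be continued by adding further bands, and similarly for ranges. Condition (A1) says that every orbit can still be continued in some direction.

\begin{example}\label{initial}
Take the single band $x\mapsto x+2/5$ on $[0,1/5]$. Then $W(\B)$ is a torus with one boundary circle, to which we give the boundary orientation. The orbits are the pairs $(x,x+2/5)$ with $0<x<1/5$ and the remaining single points. With one label the system is admissible, and the orbit of $4/5$ is homoclinic.
\end{example}

The next lemma allows us to modify the topology without any dynamical cost.

\begin{lemma}\label{narrow}
Let $\B$ be admissible and let $\gamma$ be a homoclinic orbit. Let $\alpha$ be an exit arc and $\beta$ an entrance arc with the same label. Then there are arcs $I\subset\alpha$ and $J\subset\beta$ such that adding either of the two isometries $I\to J$ gives an admissible system in which $\gamma$ is still a homoclinic orbit.
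\end{lemma}

\begin{proof}
Let $Z$ be the union of $\gamma$, the non-regular orbits, and finitely many regular orbits which suffice for (A3). The set $Z$ is finite. Choose rational points $y\in\alpha\setminus Z$ and $x\in\beta\setminus Z$ on different orbits. Let $I$ and $J$ be arcs of the same rational length centred at $y$ and $x$. If they are short enough they miss $Z$, and no orbit starts in $J$ and ends in $I$, because the orbits starting in $J$ are parallel to that of $x$.

The orbits in $Z$ are unaffected by the new band, which gives (A3) and the claim about $\gamma$. Any other new orbit is an old regular orbit or a concatenation of two of them. If its first point is not in an entrance arc of the new system, that point is an endpoint of $J$. In that case the orbit does not end in $I$, so it ends in an exit arc. This gives (A1), and (A2) holds because $|I|=|J|$.
\end{proof}

To detect genus we shall use the two-dimensional form of the principle of \cite[Theorem~3.7]{Bar}.

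\begin{lemma}\label{classes}
Let $Y$ and $Y'$ be connected subsurfaces of a surface which meet exactly in $k$ common boundary circles $c_1,\dots,c_k$. Then intersection with $c_2,\dots,c_k$ defines $k-1$ independent classes in $H^1(Y\cup Y';\Z_2)$. If $k\geq2$, then $Y\cup Y'$ is not planar.
\end{lemma}

\begin{proof}
For $i\geq2$, join a point of $c_1$ to a point of $c_i$ by a path through the interior of $Y$, and return through the interior of $Y'$. This loop crosses $c_i$ once and misses $c_j$ for $j\neq1,i$, which proves independence. In the plane, a loop crosses an embedded circle an even number of times.
\end{proof}

\section{Lengthening the trajectories of a band system}\label{sec:3}

Given a positive integer $q$, we call \emph{cells} the open arcs $(i/q,(i+1)/q)$ of $\T$. An orbit is \emph{$q$-full} if it consists of exactly one point from each cell. The following result makes every orbit imitate a given one, creates a new orbit that is better distributed, and splits the groups of boundary circles in any prescribed way.

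\begin{proposition}\label{step}
Let $\B$ be an admissible system labelled by $\Q$, with a homoclinic orbit $\gamma$. Let $\pi:\Q'\to\Q$ be a surjection of finite sets and let $0<\varepsilon<1$. By adding finitely many coherent bands, each between two arcs with the same label, one can obtain a system $\B'$ with an admissible labelling by $\Q'$ such that:
\begin{enumerate}
\item[(i)] Each element of $\Q'$ labels at least two circles. An exit or entrance arc of $\B'$ with label $P'$ is contained in an arc of $\B$ with label $\pi(P')$.
\item[(ii)] Every orbit of $\B'$ passes within $\varepsilon$ of every point of $\gamma$.
\item[(iii)] For some $q>1/\varepsilon$, the $q$-full orbits of $\B'$ cover a set of measure greater than $1-\varepsilon$, and one of them is homoclinic.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $T$ be the map of $\B$ and let $P_0$ be the label of the two ends of $\gamma$. Choose $0<r<\varepsilon$ such that all the orbits starting within $r$ of the first point of $\gamma$ are parallel to $\gamma$. Fix $q>10/r$ such that all endpoints of domains and ranges are multiples of $\delta=1/q$. For $x$ in $\T$ or in $\R/\delta\Z$, let $\|x\|$ be the distance from $x$ to $\delta\Z$.

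\medskip
\emph{Step 1. Ordering the strips.} Every band maps cells onto cells, so $\|\cdot\|$ is constant on each orbit of $T$. No cell returns to itself under $T$, since it would then contain a periodic point. Hence the cells split into chains $s,T(s),\dots,e$, where $s$ lies in an entrance arc and $e$ lies in an exit arc. We call the union of such a chain a \emph{strip}.

Regard each strip as an edge directed from the label of $s$ to the label of $e$. The resulting graph has equal in-degrees and out-degrees by (A2). It is connected by (A3), because every regular orbit is parallel to one contained in a strip. Choose two strips whose first cells lie within $2\delta$ of the first point of $\gamma$. They are loops at $P_0$. Put one of them before and the other after an Eulerian circuit of the remaining edges, started at $P_0$. This lists all the strips as $\Sigma_1,\dots,\Sigma_N$, with first cells $s_i$ and last cells $e_i$, in such a way that
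\[
e_i \text{ and } s_{i+1} \text{ have the same label for } 1\leq i<N.
\]
Every label is the label of some $e_i$ with $i<N$; for $P_0$ take $i=1$. The points within $\delta$ of $s_1$ are first points, and those within $\delta$ of $e_N$ are last points, of orbits parallel to $\gamma$ at distance less than $r$.

\medskip
\emph{Step 2. Joining the strips.} Each strip has two coordinate functions $u_i:\Sigma_i\to\R/\delta\Z$ which are constant on orbits and have the form $\pm x$ on every cell. They are opposite to each other, and both satisfy $\|u_i(x)\|=\|x\|$. Choose them successively so that the isometry $e_i\to s_{i+1}$ which carries $u_i$ to $u_{i+1}$ reverses the orientations of the arcs. This is possible whatever flips the strips contain, since no condition is imposed between $e_N$ and $s_1$.

Put $\kappa=\delta/N$. For $i<N$ define $\sigma$, from $e_i$ minus one point to $s_{i+1}$, by
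\[
u_{i+1}(\sigma(z))=u_i(z)+\kappa .
\]
If we extended $T$ by $\sigma$, the orbits with $\|x\|=0$ could not be continued in either direction. To avoid this we displace the cuts, by different amounts at the exit and at the entrance. Take a rational $\eta>0$ so small that, with $\rho=4N\eta$,
\begin{equation}\label{eta}
\rho+2\eta<\varepsilon\kappa/4 .
\end{equation}
On each exit arc $(a,a')$ let $R_+$ be the cyclic shift
\[
R_+(x)=\begin{cases}x+\eta&\text{if } a<x<a'-\eta,\\ x+\eta-(a'-a)&\text{if } a'-\eta<x<a'.\end{cases}
\]
Define $R_-$ on each entrance arc in the same way, with $2\eta$ in place of $\eta$. Modulo $\delta$, these maps are the translations by $\eta$ and by $2\eta$. Consequently:
\begin{enumerate}
\item[(a)] If $y$ is in an exit arc and $\|y\|\neq\eta$, then $R_+(y)$ is defined and lies in some $e_l$. If $x$ is in an entrance arc and $\|x\|\neq2\eta$, then $R_-^{-1}(x)$ is defined and lies in some $s_l$.
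\item[(b)] The maps $R_+^{\pm1}$ keep in its cell every point of an exit arc with $\|\cdot\|>\eta$. The maps $R_-^{\pm1}$ do the same for the points of entrance arcs with $\|\cdot\|>2\eta$.
\end{enumerate}

Let $\widehat T$ be the extension of $T$ given by $R_-\circ\sigma\circ R_+$ wherever this composition is defined. It is injective. The new part of its domain is a finite union of open arcs. On each of them $\widehat T$ is an isometry $\pm x+c$, with $c$ rational, which goes from an exit arc to an entrance arc with the same label and reverses their orientations. The open arcs
\[
V^-=R_-(s_1)=s_1+2\eta,\qquad V^+=R_+^{-1}(e_N)=e_N-\eta
\]
are disjoint from the range and from the domain of $\widehat T$ respectively.

\medskip
\emph{Step 3. Every orbit of $\widehat T$ starts in $V^-$ or ends in $V^+$.} We first establish two symmetric statements.
\begin{enumerate}
\item[(F)] Suppose that $z=R_+(y)\in e_l$ and $\|u_l(z)+m\kappa\|>\rho$ for $1\leq m\leq N-l$. Then, after $y$, the orbit of $\widehat T$ runs through exactly one orbit of $T$ in each of $\Sigma_{l+1},\dots,\Sigma_N$ and ends in $V^+$.
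\item[(B)] Suppose that $w=R_-^{-1}(x)\in s_l$ and $\|u_l(w)-m\kappa\|>\rho$ for $1\leq m\leq l-1$. Then the orbit of $\widehat T$ starts in $V^-$ and, before $x$, runs through exactly one orbit of $T$ in each of $\Sigma_1,\dots,\Sigma_{l-1}$.
\end{enumerate}
To prove (F), put $z_0=z$. Suppose that $l+m<N$ and that we have reached $z_m\in e_{l+m}$, with coordinate within $3m\eta$ of $u_l(z)+m\kappa$. Then
\[
\|u_{l+m}(z_m)+\kappa\|>\rho-3m\eta>3\eta .
\]
Thus $\sigma(z_m)\in s_{l+m+1}$ is defined. By (b), $R_-$ moves it by $2\eta$ inside its cell. Then $T$ carries it to $e_{l+m+1}$, and $R_+$ moves it by $\eta$ inside that cell. We obtain a point $z_{m+1}$ with coordinate within $3(m+1)\eta$ of $u_l(z)+(m+1)\kappa$. The process stops with $z_{N-l}\in e_N$, and $R_+^{-1}(z_{N-l})\in V^+$ is the last point of the orbit. The proof of (B) is the same, using the inverse maps.

Now consider any orbit of $T$, with first point $x$ and last point $y$, and put $h=\|x\|=\|y\|$. We check that (F) or (B) applies to it.

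Assume first that $h\leq\kappa/2$. If $h=0$, then by (A1) either $y$ is in an exit arc or $x$ is in an entrance arc. If $h>0$ both things happen, and $h$ cannot equal both $\eta$ and $2\eta$. In either case (a) shows that one of $z=R_+(y)$, $w=R_-^{-1}(x)$ is defined and lies in a cell. Its coordinate $u$ satisfies $\|u\|\leq\kappa/2+2\eta$. For $1\leq m\leq N-1$ we have $\|m\kappa\|\geq\kappa$, and so, by \eqref{eta},
\[
\|u\pm m\kappa\|\geq\kappa/2-2\eta>\rho .
\]

Assume now that $h>\kappa/2$. The orbit lies in a strip $\Sigma_l$, where it has some coordinate $u$. By (b), $z\in e_l$ and $w\in s_l$, and their coordinates are within $2\eta$ of $u$. The $N$ points $u+m\kappa$ with $1-l\leq m\leq N-l$ are equally spaced in $\R/\delta\Z$, so at most one of them has norm less than $\kappa/2$. Hence either all those with $m>0$ or all those with $m<0$ have norm at least $\kappa/2>\rho+2\eta$. This completes the check.

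In particular $\widehat T$ has no periodic orbit. Since $\widehat T$ is made of finitely many isometries with rational constants, each of its orbits lies in a finite set. Therefore all its orbits are finite.

Let $x\in s_1$ be such that $u_1(x)$ is at distance greater than $\rho+2\eta$ from $\kappa\Z$. Then $x\in V^-$, and (F) applies with $l=1$ to the last point of its $T$-orbit. Its $\widehat T$-orbit is therefore $q$-full and goes from $V^-$ to $V^+$. We call these orbits \emph{tours}. They cover a set of measure
\[
q\,\delta\,\bigl(1-2(\rho+2\eta)/\kappa\bigr)>1-\varepsilon/2 .
\]

\medskip
\emph{Step 4. The new bands.} For each $P'\in\Q'$ choose two tours. On each of them mark its point in some cell $e_i$, with $i<N$, whose label is $\pi(P')$. Use different tours for all these choices, and fix one more tour $\gamma'$. Remove the marked points from the domain of $\widehat T$. Each marked tour splits into an orbit starting in $V^-$ and an orbit ending in $V^+$, so the conclusion of Step 3 still holds.

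Let $O_1,\dots,O_p$ be the components of the new part of the domain that remains. Choose closed arcs $I_\nu\subset O_\nu$ with rational endpoints, and add to $\B$ the coherent bands $\widehat T|_{I_\nu}$. This gives a band system $\B'$, whose map $T'$ extends $T$ and is a restriction of $\widehat T$.

The set of points whose $T'$-orbit meets $V^-\cup V^+$ is open, and it grows with the arcs $I_\nu$. Every point of $\T$ belongs to it when the $I_\nu$ are large enough, because its orbit involves only finitely many points of the $O_\nu$. By compactness of $\T$, we can choose the $I_\nu$ so that
\begin{equation}\label{windows}
\text{every orbit of $\B'$ starts in $V^-$ or ends in $V^+$.}
\end{equation}
Enlarging them further, we may assume that $\gamma'$ and the two halves of each marked tour are orbits of $\B'$, and that the tours which are orbits of $\B'$ cover a set of measure greater than $1-\varepsilon$.

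The arc $V^-$ lies in an entrance arc of $\B'$ and $V^+$ lies in an exit arc. Hence \eqref{windows} gives (A1). It also shows that every orbit of $\B'$ contains an orbit of $\B$ parallel to $\gamma$ at distance less than $r$, which is (ii).

\medskip
\emph{Step 5. The new labels.} The two bands adjacent to a marked point $t$ are restrictions of a single isometry. Hence the exit arc of $\B'$ containing $t$, its image under $\widehat T$ and two sides of rectangles form a boundary circle of $W(\B')$. Its two arcs have the same length. Give this circle the label $P'$ for which $t$ was chosen. Next, fix an element $P^*\in\pi^{-1}(P)$ for each $P\in\Q$. Every other circle of $W(\B')$ inherits a label $P\in\Q$, which we replace by $P^*$. Then (i) holds.

The new bands remove equal lengths from the exit and entrance arcs of each old label, and the circles around the marked points are balanced. This gives (A2). The circles around the marked points contain neither $V^-$ nor $V^+$, so these two arcs are labelled $P_0^*$. The first half of a tour marked for $P'$ is a regular orbit which joins $P_0^*$ to $P'$, and this gives (A3). Finally, $\gamma'$ is $q$-full and homoclinic, which completes the proof of (iii).
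\end{proof}

\section{Minimal flows on surfaces with prescribed ends}\label{sec:4}

Let $S$ be a surface of infinite genus, with spaces of ends $E\supset E_g\supset E_n$. Fix finite partitions $\mathcal P_0=\{E\},\mathcal P_1,\mathcal P_2,\dots$ of $E$ into non-empty clopen sets, each refining the previous one and with mesh tending to zero. Let $\Q_k$ consist of the members of $\mathcal P_k$ that meet $E_g$. Inclusion defines surjections $\Q_{k+1}\to\Q_k$, whose inverse limit is $E_g$. We begin by realizing the non-planar ends.

\begin{proposition}\label{nonplanar}
There is a band system $\B$, with map $T$, such that:
\begin{enumerate}
\item[(i)] Every orbit of $T$ is dense in $\T$.
\item[(ii)] The domain and the range of $T$ have full measure, and $T$ is ergodic.
\item[(iii)] The surface $S(\B)$ has the orientability class of $S$, and its triple of spaces of ends is $(E_g,E_g,E_n)$.
\end{enumerate}
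\end{proposition}

\begin{proof}
We construct admissible systems $\B_0\subset\B_1\subset\cdots$, where $\B_k$ is labelled by $\Q_k$ and has a homoclinic orbit $\gamma_k$. We start with Example~\ref{initial}. If $S$ is odd or even, we use Lemma~\ref{narrow} to add one or two twisted bands respectively. This is $\B_0$. We pass from $\B_k$ to $\B_{k+1}$ by three operations, the first two of which use Lemma~\ref{narrow} and preserve $\gamma_k$.
\begin{enumerate}
\item For each $P\in\Q_k$ that meets $E_n$, add a twisted band on a circle labelled $P$.
\item For each exit arc $\alpha$ and each entrance arc $\beta$ of $\B_k$ with the same label, add a coherent band with domain in $\alpha$ and range in $\beta$.
\item Apply Proposition~\ref{step} with $\gamma=\gamma_k$, with $\Q_{k+1}\to\Q_k$ and with $\varepsilon=1/(k+2)$. Let $q_{k+1}$ and $\gamma_{k+1}$ be the integer and the homoclinic orbit given by (iii) of that proposition.
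\end{enumerate}
Let $\B$ be the union of the $\B_k$.

(i) For $k\geq1$ the orbit $\gamma_k$ is $q_k$-full, with $q_k>k$. Every orbit of $\B$ contains an orbit of $\B_{k+1}$, which passes within $1/k$ of every point of $\gamma_k$. So it passes within $2/k$ of every point of $\T$.

(ii) Let $D_k$ be the union of the $q_k$-full orbits of $\B_k$, so that $|D_k|\to1$. Of the $q_k$ points of such an orbit, all but one are in the domain of $T$ and all but one are in its range. Hence these two sets have full measure, and $T$ preserves measure.

Let $X$ be a measurable union of orbits. For any two cells $c,c'$ of length $1/q_k$, following the full orbits gives a piecewise isometric bijection from $X\cap D_k\cap c$ to $X\cap D_k\cap c'$. Therefore $|X\cap D_k\cap c|=|X\cap D_k|/q_k$, and
\[
\sum_c\bigl||X\cap c|-|X|/q_k\bigr|\leq2\,|\T\setminus D_k|\longrightarrow0 .
\]
It follows that $|X\cap L|=|X|\,|L|$ for every arc $L$, so $|X|$ is $0$ or $1$.

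(iii) Remove from $W(\B_k)$ a thin collar of its boundary to obtain a compact subsurface $C_k\subset S(\B_k)$. Since $C_k$ can be made to contain any given compact subset of $S(\B_k)$, we may assume that $C_k\subset\Int C_{k+1}$ and that the $C_k$ exhaust $S(\B)$. For later use, choose for each $P\in\Q_k$ a band added in operation (2) between arcs labelled $P$, and a non-degenerate closed arc $I_P$ in the interior of its domain. We may also assume that the segment $I_P\times\{3/2\}$ of the corresponding rectangle lies in $\Int C_{k+1}$.

The set $S(\B)\setminus\Int C_k$ consists of the collars of the circles of $W(\B_k)$ and the rectangles of the later bands. By Proposition~\ref{step}(i), each later rectangle is attached to collars with one and the same label. For $P\in\Q_k$, let $\Omega_P$ be the union of the collars labelled $P$ and the rectangles attached to them. Operation (2) makes $\Omega_P$ connected, so the sets $\Omega_P$ are the components of $S(\B)\setminus\Int C_k$. Moreover $\Omega_{P'}\subset\Omega_P$ whenever $P'\in\Q_{k+1}$ and $P'\subset P$. Hence the space of ends of $S(\B)$ is the inverse limit of the $\Q_k$, that is, $E_g$.

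Let $P'\subset P$ be as above. The subsurface $C_{k+1}\cap\Omega_P$ is connected, again by operation (2). It meets the connected subsurface $\Omega_{P'}$ in at least two boundary circles, by Proposition~\ref{step}(i). By Lemma~\ref{classes}, $\Omega_P$ is not planar. So all the ends are non-planar.

If $P$ meets $E_n$, then $\Omega_P$ contains a M\"obius band by operation (1). If $P$ misses $E_n$, no twisted band is ever added inside $\Omega_P$. The orientations of its arcs then never change, and the orientation of its collars extends over all its rectangles. Since $E_n$ is closed, the non-orientable ends are exactly the points of $E_n$.

Finally, suppose that $E_n=\emptyset$, so that all the bands added after $\B_0$ are coherent. If $S$ is orientable, so is $S(\B)$. Otherwise $W(\B_0)$ has three cross caps when $S$ is odd and four when $S$ is even, and coherent bands preserve this parity.
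\end{proof}

To pass from flows to their time-$t$ maps we adapt to non-compact surfaces the classical relation between eigenfunctions and cross-sections (see \cite{Sch}).

\begin{lemma}\label{time}
Let $\varphi$ be a smooth minimal flow on a surface $M$ whose fundamental group is not solvable. Then, for every $t\neq0$, all the orbits of $\varphi_t$ are dense.
\end{lemma}

\begin{proof}
Rescaling time, we may take $t=1$. Consider the flow $\Phi_s(x,a)=(\varphi_s(x),a+s)$ on $M\times\T$. The projection onto $M$ is a closed map, so every non-empty closed invariant set projects onto $M$. As the fibres are compact, a decreasing chain of such sets has non-empty intersection. By Zorn's lemma there is a minimal one, $Y$.

The rotations of $\T$ commute with $\Phi$, so they carry $Y$ either to itself or to a disjoint set. Hence the fibres of $Y$ over $M$ are cosets of a closed subgroup $H\subset\T$. If $H=\T$, then $\Phi$ is minimal, and so is its return map $\varphi_1$ to $M\times\{0\}$.

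Suppose instead that $H$ has finite order $m$. Setting $\theta(x)=ma$ for $(x,a)\in Y$ defines a map $\theta:M\to\T$. It has closed graph, so it is continuous, and $\theta(\varphi_s(x))=\theta(x)+ms$. Choose a continuous $d:M\to(-1/4,1/4)$ such that $\theta+d$ is smooth, and put
\[
\bar\theta(x)=\theta(x)+\int_0^1d(\varphi_s(x))\,ds .
\]
Up to a constant, $\bar\theta$ is locally the average of a lift of $\theta+d$ along the flow, so it is smooth. Its derivative along the flow is $m+d(\varphi_1(x))-d(x)$, which lies between $m-1/2$ and $m+1/2$. Dividing the generator of $\varphi$ by this derivative gives a complete vector field which projects to the unit field of $\T$. Thus $\bar\theta$ is a fibre bundle over $\T$ with one-dimensional fibre. Then $\pi_1(M)$ is an extension of a cyclic group by a cyclic group, contrary to the hypothesis.
\end{proof}

We can now prove the main result. The planar ends are produced by stopping the flow on a closed set, in the spirit of Beck's theorem \cite{Beck} as it is used in \cite{Bar}. The set must be chosen so that no trajectory meets it twice.

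\begin{theorem}\label{main}
Let $S$ be a surface of infinite genus, orientable or not. Then there is a real-analytic flow $\varphi:S\times\R\longrightarrow S$ such that:
\begin{enumerate}
\item[(i)] Every trajectory of $\varphi$ is dense in $S$.
\item[(ii)] The flow preserves a finite measure with positive analytic density, and it is ergodic for this measure.
\item[(iii)] For every $t\neq0$, every orbit of the diffeomorphism $\varphi_t$ is dense in $S$.
\end{enumerate}
\end{theorem}

\begin{proof}
We keep the notation of Proposition~\ref{nonplanar} and its proof. For $P\in\Q_k$, let $F_P$ be the union of the members of $\mathcal P_{k+1}$ which are contained in $P$ and miss $E_g$. These sets are clopen in $E$, and $E\setminus E_g$ is their disjoint union, taken over all $k$ and all $P\in\Q_k$.

Let $X\subset\T$ be the set of points whose forward and backward half-orbits under $T$ are both dense. It is a $G_\delta$ set. It has full measure by ergodicity, so it is dense. Write $x\sim x'$ if $x+x'$ or $x-x'$ is rational. This equivalence relation is meagre, and any two points of the same orbit are equivalent.

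Enumerate the arcs $I_P$. We choose successively Cantor sets in $X\cap I_P$ so that their union contains no two equivalent points. At each step, the points equivalent to a point already chosen form a countable union of Cantor sets. Removing them from $X\cap I_P$ leaves a dense $G_\delta$ subset of $I_P$, to which Mycielski's theorem applies. Inside the Cantor set chosen in $I_P$ take a homeomorphic copy $K_P$ of $F_P$. Put
\[
F=\bigcup_P K_P\times\{3/2\},\qquad M=S(\B)\setminus F,
\]
where each $K_P\times\{3/2\}$ is taken in the rectangle of the band containing $I_P$.

For $P\in\Q_k$, the piece $K_P\times\{3/2\}$ lies in $\Omega_P\cap\Int C_{k+1}$. Hence $F$ is closed and totally disconnected, and the space of ends of $M$ is $E_g\cup F$. Map it bijectively to $E$ by the identity of $E_g$ and the homeomorphisms $K_P\to F_P$. Each $K_P$ is clopen in this space. The ends lying in $\Omega_P$ are sent exactly onto $P$, and these sets give bases of neighbourhoods of the points of $E_g$ on both sides. So the bijection is a homeomorphism of triples. By the theorem of Ker\'ekj\'art\'o and Richards, $M$ is homeomorphic to $S$, and hence analytically diffeomorphic to it. It remains to construct the flow on $M$.

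A trajectory of $\xi=\partial/\partial y$ in $S(\B)$ is dense by Proposition~\ref{nonplanar}(i), and it meets $F$ at most once. If it meets $F$, both of its halves are dense by the definition of $X$. Thus all the trajectories of $\xi$ in $M$ are dense.

Each $K_P$ has measure zero, because its rational translates are pairwise disjoint. Together with Proposition~\ref{nonplanar}(ii), this shows that almost every trajectory of $\xi$ in $M$ is defined for all time, and that every measurable union of trajectories has zero or full area.

We now make $\xi$ complete. Let $Y$ be the set of points of $M$ whose trajectory is not defined on all of $[-1,1]$. It is closed and has zero area. Choose a smooth function $g_0\geq1$ such that $\xi/g_0$ is complete; it is enough that $\xi/g_0$ have length at most $1$ in a complete Riemannian metric. Since $Y$ is closed and null, there is a smooth function $\chi:M\to[0,1]$, equal to $1$ on $Y$, such that $\chi g_0$ is integrable. Take an analytic function $g$ with
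\[
1+\chi g_0\leq g\leq2+\chi g_0 .
\]
A half-trajectory of $\xi$ which exists only for a finite time eventually stays in $Y$, where $g\geq g_0$. So it takes infinite time under $\xi/g$. The other half-trajectories also take infinite time, since $g\geq1$.

Hence $\xi/g$ generates an analytic flow $\varphi$ with the same trajectories as $\xi$. It preserves the measure $g\,|dx\,dy|$, which is finite because $M$ has area at most $2$. This proves (i) and (ii). The fundamental group of $M$ is free of infinite rank, so (iii) follows from Lemma~\ref{time}.
\end{proof}

The proof of Theorem~\ref{main} does not depend on \cite{Ben} or \cite{EPS}. Combining it with their results on finite genus, recalled in the introduction, we obtain the complete list.

\begin{corollary}\label{list}
A surface admits a minimal flow if and only if it is one of the following:
\begin{enumerate}
\item the torus;
\item a non-compact orientable surface of genus $g$, with $1\leq g\leq\infty$;
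\item a non-compact non-orientable surface of genus $g$, with $4\leq g\leq\infty$.
\end{enumerate}
\end{corollary}

\begin{remark}
The new case of Corollary~\ref{list} is (3) with $g=\infty$. Our method gives nothing in finite genus. Every application of Proposition~\ref{step} leaves at least two circles with each label, and Lemma~\ref{classes} turns them into new cohomology classes. This is the mechanism which, in \cite{Bar}, bounds the complexity of a region of influence by the genus of the phase space.
\end{remark}

\end{document}
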